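\documentclass[a4paper, 12pt]{amsart}

\usepackage{amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\ph{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\M{\operatorname{\mathcal M}}

\title[Smoothing by the discrete fractional maximal operator]
{A short proof of the smoothing theorem for the discrete fractional maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heikkinen and Tuominen proved that, on a doubling metric measure space, the discrete fractional maximal operator of order $\alpha$ raises Haj\l asz--Besov and Haj\l asz--Triebel--Lizorkin smoothness by $\alpha$. We give a short proof of this theorem and of its pointwise form for the full range of parameters. One elementary estimate replaces both the Sobolev--Poincar\'e inequality and the telescoping sums over balls, and the Fefferman--Stein theorem is not needed.
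\end{abstract}

\maketitle

\section{Introduction}

A maximal function often inherits the smoothness of the function from which it is formed. Kinnunen \cite{K} proved this for the Hardy--Littlewood maximal operator on $W^{1,p}(\mathbb R^n)$, $p>1$, and Korry \cite{Ko} for spaces of fractional smoothness. Kinnunen and Saksman \cite{KS} found that the fractional maximal operator even gains smoothness. On a metric measure space, however, the maximal function of a Lipschitz function can be discontinuous \cite{B}. One therefore works with the discrete maximal operator of Kinnunen and Latvala \cite{KL} and with its fractional version $\M^*_\alpha$, see \cite{HKNT}. Variants built from medians are studied in \cite{HKT} and \cite{He}.

Let $X$ be a doubling metric measure space with dimension exponent $Q$, and let $\alpha\ge0$ and $0<s<1-\alpha$. Heikkinen and Tuominen \cite[Theorems 4.2--4.4]{HT} expressed a fractional Haj\l asz gradient of $\M^*_\alpha u$ through one of $u$, provided that $\M^*_\alpha u\not\equiv\infty$. They deduced the Triebel--Lizorkin and Besov estimates
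\[
\|\M^*_\alpha u\|_{\dot M^{s+\alpha}_{p,q}(X)}\le C\|u\|_{\dot M^{s}_{p,q}(X)},
\qquad
\|\M^*_\alpha u\|_{\dot N^{s+\alpha}_{p,q}(X)}\le C\|u\|_{\dot N^{s}_{p,q}(X)},
\]
the first for $p,q>Q/(Q+s)$ and the second for $p>Q/(Q+s)$ and $q>0$.

Their proof, the only one we know of, has three stages. It starts from the Sobolev--Poincar\'e inequality of Gogatishvili, Koskela and Zhou \cite[Lemma 2.1]{GKZ}, which rests on the embedding theorem of Haj\l asz \cite[Theorem 8.7]{H2} and has a series over scales on its right-hand side. This inequality is then summed along chains of balls, and the resulting double series are rearranged. Finally, the Triebel--Lizorkin norm is estimated by the metric version \cite{GLY} of the vector-valued maximal theorem of Fefferman and Stein \cite{FS}.

Here we prove the same results, Theorems \ref{thm:gradient} and \ref{thm:norm} below, quoting only the Lebesgue differentiation theorem and the scalar Hardy--Littlewood theorem. The first two stages are replaced by Lemma \ref{lem:chain}, which bounds the mean of $|u-u(x)|$ over a ball centred at $x$ by summing one finite geometric series. After that, each discrete convolution is estimated at its own scale only. The gradient so obtained contains one average per scale in place of a maximal function, and this is why the scalar maximal theorem suffices. The Besov and Triebel--Lizorkin norms are estimated by the same computation, in which exponents below one need no separate treatment.

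Several of the ideas come from earlier work. Joining points at which the gradient is controlled is Haj\l asz's method \cite{H}, \cite{H2}; see \cite{ADH} for a recent refinement. Lemma \ref{lem:chain} is a shortened form of that method. We choose the points independently in concentric balls and start at $x$ itself, so there are no level sets to estimate and the chain cannot leave the ball. Comparing the averages in a discrete convolution with $u(x)$ goes back to \cite{KL}. It is used for a single gradient in \cite[Section 5]{He}, there together with the Sobolev--Poincar\'e inequality and a chain of balls. The passage from a sequence of gradients to one gradient of lower order is from \cite[Lemma 2.3]{KYZ}. Slowly varying majorants of a sequence appear in \cite[proof of Theorem 2.1]{GKZ} and, as frequency envelopes, in \cite{T}. Lemma \ref{lem:SA}\,b) is a known consequence of the maximal theorems and an analogue of Stein's inequality for conditional expectations \cite{St}; we include a direct proof.

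\section{Preliminaries and notation}

Let $(X,d)$ be a metric space with a Borel regular measure $\mu$ such that
\[
0<\mu(B(x,2r))\le c_d\,\mu(B(x,r))<\infty
\]
for all open balls $B(x,r)$. We fix any $Q>0$ for which there is $c>0$ with
\[
\mu(B(y,r))\ge c\,(r/R)^Q\mu(B(x,R)),\qquad 0<r\le R,\quad y\in B(x,R).
\]
One admissible choice is $Q=\log_2c_d$ (with $c_d>1$). The mean of $f$ over a ball $B$ is written $f_B$ or $\fint_Bf\,d\mu$. For measurable $f\ge0$, the choice of $Q$ gives
\begin{equation}\label{eq:means}
f_{B(y,r)}\le C(R/r)^Qf_{B(x,R)}
\quad\text{if } B(y,r)\subset B(x,R)\text{ and } r\le R.
\end{equation}
The letter $C$ stands for constants that depend only on $c_d$, $c$, $Q$ and the exponents in the statement at hand.

\subsection*{The Hardy--Littlewood maximal function}
Let $\M f(x)=\sup_{r>0}|f|_{B(x,r)}$. We use two classical facts, see \cite[Theorems 1.8 and 2.2]{Hei}. First, $\M$ is bounded on $L^p(X)$ for $p>1$. Second, if $f$ is integrable on balls, then $f_{B(x,r)}\to f(x)$ as $r\to0$ for almost every $x$. By truncation, the second fact gives $f\le\M f$ almost everywhere for every measurable $f\ge0$.

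\subsection*{The discrete fractional maximal function}
For each $r>0$, fix a countable cover of $X$ by balls $B(x_i,r)$ such that no point lies in more than $N$ of the balls $B(x_i,6r)$. Fix also $L/r$-Lipschitz functions $\ph_i\ge0$ with $\sum_i\ph_i=1$ such that $\ph_i$ vanishes outside $B(x_i,6r)$ and $\ph_i\ge\nu$ on $B(x_i,3r)$. The positive constants $N$, $L$ and $\nu$ depend only on $c_d$. For $\alpha\ge0$, set
\[
u_r=\sum_i u_{B(x_i,3r)}\,\ph_i,
\qquad
\M^*_\alpha u=\sup_{r\in\mathbb Q,\ r>0}r^\alpha|u|_r .
\]
If $\ph_i(x)\ne0$, then $B(x_i,3r)\subset B(x,9r)$. Hence, by \eqref{eq:means},
\begin{equation}\label{eq:size}
|u|_r(x)\le C|u|_{B(x,9r)}.
\end{equation}

\begin{remark}\label{rem:finite}
If $\M^*_\alpha u(x_0)<\infty$ at one point $x_0$, then $u$ is integrable on balls and $\M^*_\alpha u$ is finite almost everywhere. To see this, let $r>d(x,x_0)$ be rational and let $B(x_i,10r)$ be a ball of the cover at scale $10r$ that contains $x_0$. Then $B(x,9r)\subset B(x_i,30r)$ and $\ph_i(x_0)\ge\nu$, so that
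\[
r^\alpha|u|_{B(x,9r)}\le C\M^*_\alpha u(x_0).
\]
For almost every $x$, the left-hand side is also bounded for $r\le d(x,x_0)$, by the differentiation theorem. It remains to apply \eqref{eq:size}.
\end{remark}

\section{Haj\l asz gradients}

The following lemma concerns a function that satisfies Haj\l asz's inequality at short distances. It is the only oscillation estimate that we need.

\begin{lemma}\label{lem:chain}
Let $\eps>0$, $t\ge Q/(Q+\eps)$ and $R>0$. Let $u$ and $h\ge0$ be measurable, let $u$ be finite outside a null set $E$, and suppose that
\[
|u(y)-u(z)|\le d(y,z)^\eps(h(y)+h(z))
\]
for all $y,z\in X\setminus E$ with $0<d(y,z)<2R$. Then, for every $x\in X\setminus E$,
\[
\fint_{B(x,R)}|u-u(x)|\,d\mu
\le CR^\eps\Big(h(x)^t+\fint_{B(x,2R)}h^t\,d\mu\Big)^{1/t}.
\]
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Take any $\lambda>0$ with $\lambda^t\ge h(x)^t+(h^t)_{B(x,2R)}$. Let $z\in B(x,R)\setminus E$ with $h(z)<\infty$, and let $m\ge1$ be the least integer such that $h(z)^t\le2^{mQ}\lambda^t$.

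Put $z_0=x$ and $z_m=z$. For $0<n<m$, pick a point $z_n\in B(z,2^{-n}R)\setminus E$ at which $h^t$ is at most its mean over this ball. The ball lies in $B(x,2R)$, so \eqref{eq:means} applies, and we have
\[
d(z_n,z)<2^{-n}R\quad\text{and}\quad h(z_n)^t\le C2^{nQ}\lambda^t
\qquad\text{for all }0\le n\le m.
\]
In particular, $d(z_{n-1},z_n)<3\cdot2^{-n}R<2R$ for $1\le n\le m$. Using the hypothesis, the inequality $Q/t-\eps\le Q$ and the minimality of $m$, in this order, we get
\[
|u(z)-u(x)|
\le C\sum_{n=1}^m(2^{-n}R)^\eps\,2^{nQ/t}\lambda
\le CR^\eps\lambda\,2^{mQ}
\le CR^\eps\lambda\Big(1+\frac{h(z)^t}{\lambda^t}\Big).
\]
This holds for almost every $z\in B(x,R)$, and the mean of the last expression over $B(x,R)$ is at most $CR^\eps\lambda$. Taking the infimum over $\lambda$ completes the proof.
\end{proof}

\section{Haj\l asz--Besov and Haj\l asz--Triebel--Lizorkin spaces}

We use the spaces of Koskela, Yang and Zhou \cite{KYZ}. All sequences $f=(f_k)_{k\in\Z}$ below consist of measurable functions $X\to[0,\infty]$, and powers are taken termwise. For $s>0$, we write $g\in\mathbb D^s(u)$, and call $g$ a fractional $s$-Haj\l asz gradient of $u$, if there is a null set $E$ such that
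\[
|u(x)-u(y)|\le d(x,y)^s(g_k(x)+g_k(y))
\]
whenever $k\in\Z$, $x,y\in X\setminus E$ and $2^{-k-1}\le d(x,y)<2^{-k}$. For $0<p<\infty$ and $0<q\le\infty$, put
\[
\|f\|_{L^p(l^q)}=\big\|\,\|(f_k)_k\|_{l^q}\big\|_{L^p(X)},
\qquad
\|f\|_{l^q(L^p)}=\big\|(\|f_k\|_{L^p(X)})_k\big\|_{l^q}.
\]
The homogeneous Haj\l asz--Triebel--Lizorkin and Haj\l asz--Besov spaces are defined by the finiteness of
\[
\|u\|_{\dot M^s_{p,q}(X)}=\inf_{g\in\mathbb D^s(u)}\|g\|_{L^p(l^q)}
\quad\text{and}\quad
\|u\|_{\dot N^s_{p,q}(X)}=\inf_{g\in\mathbb D^s(u)}\|g\|_{l^q(L^p)},
\]
respectively. Adding $\|u\|_{L^p(X)}$ gives the inhomogeneous spaces $M^s_{p,q}(X)$ and $N^s_{p,q}(X)$.

Given $\alpha\ge0$ and $0<\eps<s<1-\alpha$, let
\[
w(\tau)=\min\{\tau^{1-s-\alpha},\,\tau^{\eps-s}\},\qquad\tau>0.
\]
We build the gradient of $\M^*_\alpha u$ from two operations on sequences, a weighted supremum over the scales and an average at each scale:
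\[
(Sf)_k=\sup_{j\in\Z}w(2^{j-k})f_j,
\qquad
(Af)_k=A_kf_k,\quad\text{where } A_k\psi(x)=\psi_{B(x,2^{-k})}.
\]

\begin{lemma}\label{lem:SA}
Let $0<p<\infty$ and $0<q\le\infty$.
\begin{itemize}
\item[a)] $S$ is bounded on $l^q(L^p)$ and on $L^p(l^q)$.
\item[b)] $A$ is bounded on $l^q(L^p)$ if $p>1$, and on $L^p(l^q)$ if $p,q>1$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $\theta=\min\{p,q\}$. We have $(Sf)_k^\theta\le\sum_{m\in\Z}w(2^m)^\theta f_{k+m}^\theta$ and $\sum_mw(2^m)^\theta<\infty$. Now apply the triangle inequality for the mixed norm with exponents $p/\theta,q/\theta\ge1$. This norm is invariant under shifts of the index.

b) The case of $l^q(L^p)$ follows from $A_kf_k\le\M f_k$, and that of $L^p(l^\infty)$ from $A_kf_k\le\M(\sup_jf_j)$. For $1<p,q<\infty$, let $f\in L^p(l^q)$ and $v\in L^{p'}(l^{q'})$, where primes denote conjugate exponents. Write $f_k=a_kF$ and $v_k=b_kV$ with $F=\|f\|_{l^q}$, $V=\|v\|_{l^{q'}}$, $\sum_ka_k^q\le1$ and $\sum_kb_k^{q'}\le1$. Young's inequality $a_k(y)b_k(x)\le a_k(y)^q+b_k(x)^{q'}$ gives
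\[
v_k\,A_kf_k\le V A_k(a_k^qF)+b_k^{q'}V A_kF .
\]
By Fubini's theorem and doubling, $\int VA_k\psi\,d\mu\le c_d\int\psi A_kV\,d\mu$ for $\psi\ge0$. Integrating and summing over $k$, we therefore get
\[
\sum_k\int_X v_k\,A_kf_k\,d\mu
\le\int_X(c_d\,F\M V+V\M F)\,d\mu
\le C\|F\|_{L^p(X)}\|V\|_{L^{p'}(X)}.
\]
The claim follows by duality.
\end{proof}

We come to the main theorem. Part b) is \cite[Theorem 4.2]{HT}, and part a) provides the smaller gradient that we use for the norm estimates.

\begin{theorem}\label{thm:gradient}
Let $\alpha\ge0$, $0<\eps<s<1-\alpha$ and $t\ge Q/(Q+\eps)$. Suppose that $g\in\mathbb D^s(u)$ and $\M^*_\alpha u\not\equiv\infty$.
\begin{itemize}
\item[a)] If $G=Sg$ and $H=(G^t+A(G^t))^{1/t}$, then $C\,SH\in\mathbb D^{s+\alpha}(\M^*_\alpha u)$.
\item[b)] If $0<\delta<1-s-\alpha$, $\eps<\eps'<s$ and
\[
\tilde g_k=\sum_{j\le k}2^{(j-k)\delta}(\M g_j^t)^{1/t}
+\sum_{j\ge k-7}2^{(k-j)(s-\eps')}(\M g_j^t)^{1/t},
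\]
then $C\tilde g\in\mathbb D^{s+\alpha}(\M^*_\alpha u)$.
\end{itemize}
\end{theorem}

\begin{proof}
a) Since $g\in\mathbb D^s(|u|)$, we may assume that $u\ge0$. By Remark \ref{rem:finite}, we may also assume that $u$ and $\M^*_\alpha u$ are finite outside the exceptional set $E$ of $g$.

Let $r>0$ and choose $l\in\Z$ with $10r\le2^{-l-1}<20r$. If $0<d(y,z)<2^{-l}$, then $2^{-j-1}\le d(y,z)<2^{-j}$ for some $j\ge l$, and
\[
d(y,z)^sg_j\le d(y,z)^\eps\,2^{-j(s-\eps)}g_j\le d(y,z)^\eps\,2^{-l(s-\eps)}G_l .
\]
Thus Lemma \ref{lem:chain} applies with $R=2^{-l-1}$ and $h=2^{-l(s-\eps)}G_l$. For $x\in B(x_i,7r)\setminus E$ we have $B(x_i,3r)\subset B(x,R)$, so \eqref{eq:means} and the lemma give
\begin{equation}\label{eq:key}
|u_{B(x_i,3r)}-u(x)|\le C\fint_{B(x,R)}|u-u(x)|\,d\mu\le Cr^sH_l(x).
\end{equation}

Now let $x,y\in X\setminus E$ and $\rho=d(x,y)\in[2^{-k-1},2^{-k})$. If $\rho\le r$, we write
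\[
u_r(x)-u_r(y)=\sum_i(\ph_i(x)-\ph_i(y))\,(u_{B(x_i,3r)}-u(x)).
\]
At most $2N$ terms are nonzero, and $x\in B(x_i,7r)$ for each of them. Hence
\[
r^\alpha|u_r(x)-u_r(y)|\le C\rho\,r^{s+\alpha-1}H_l(x)=C\rho^{s+\alpha}w(\rho/r)H_l(x).
\]
If $\rho>r$, then $r^{s+\alpha}\le\rho^{s+\alpha}w(\rho/r)$. Since $|u_r-u|\le Cr^sH_l$ outside $E$ by \eqref{eq:key}, the triangle inequality gives
\[
r^\alpha|u_r(x)-u_r(y)|
\le\rho^{s+\alpha}\Big(g_k(x)+g_k(y)+Cw(\rho/r)\big(H_l(x)+H_l(y)\big)\Big).
\]
The ratio $\rho/r$ lies between $10\cdot2^{l-k}$ and $40\cdot2^{l-k}$, so $w(\rho/r)H_l\le C(SH)_k$. Also $g_k\le G_k\le H_k\le(SH)_k$. In both cases, therefore,
\[
|r^\alpha u_r(x)-r^\alpha u_r(y)|\le C\rho^{s+\alpha}\big((SH)_k(x)+(SH)_k(y)\big).
\]
The right-hand side does not depend on $r$, so it also bounds the difference $|\M^*_\alpha u(x)-\M^*_\alpha u(y)|$ of the two finite suprema.

b) We show that $(SH)_k\le C\tilde g_k$ almost everywhere. Since $w(\sigma)w(\tau)\le w(\sigma\tau)$, we have $w(2^{l-k})G_l\le G_k$ for all $l$. Moreover, $H_l^t\le2\M G_l^t$ almost everywhere. Hence, almost everywhere,
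\begin{equation}\label{eq:compare}
(SH)_k^t\le2\M G_k^t\le2\sum_{j\in\Z}w(2^{j-k})^t\M g_j^t .
\end{equation}
Let $\eta=\min\{1-s-\alpha-\delta,\ \eps'-\eps\}>0$. The $j$th term of the last sum is at most $2^{-\eta t|j-k|}\tilde g_k^{\,t}$, so the sum is at most $C\tilde g_k^{\,t}$.
\end{proof}

\begin{remark}
The proofs of part a) and of \eqref{eq:compare} remain valid when $0<\eps\le s\le1-\alpha$. If $\eps=s$ and $g_k=g_0$ for all $k$, then $G_k=g_0$, and we obtain the single gradient $C(\M g_0^t)^{1/t}$ of order $s+\alpha$. This is \cite[Theorem 3.2\,a)]{HT} for $s>0$.
\end{remark}

The next theorem contains \cite[Theorems 4.3 and 4.4]{HT}, and also allows $q=\infty$.

\begin{theorem}\label{thm:norm}
Let $\alpha\ge0$, $0<s<1-\alpha$ and $Q/(Q+s)<p<\infty$, and suppose that $\M^*_\alpha u\not\equiv\infty$.
\begin{itemize}
\item[a)] If $Q/(Q+s)<q\le\infty$, then
$\|\M^*_\alpha u\|_{\dot M^{s+\alpha}_{p,q}(X)}\le C\|u\|_{\dot M^s_{p,q}(X)}$.
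\item[b)] If $0<q\le\infty$, then
$\|\M^*_\alpha u\|_{\dot N^{s+\alpha}_{p,q}(X)}\le C\|u\|_{\dot N^s_{p,q}(X)}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\|\cdot\|_{p,q}$ denote the quasinorm of $L^p(l^q)$ in case a) and that of $l^q(L^p)$ in case b). Choose $\eps\in(0,s)$ so close to $s$ that $t=Q/(Q+\eps)$ is less than $p$, and in case a) also less than $q$. For $g\in\mathbb D^s(u)$, let $G$ and $H$ be as in Theorem \ref{thm:gradient}. By Lemma \ref{lem:SA},
\[
\|SH\|_{p,q}\le C\|H\|_{p,q}
=C\|G^t+A(G^t)\|_{p/t,\,q/t}^{1/t}
\le C\|G\|_{p,q}\le C\|g\|_{p,q}.
\]
Since $C\,SH\in\mathbb D^{s+\alpha}(\M^*_\alpha u)$, it remains to take the infimum over $g$.
\end{proof}

The case $\alpha=0$ gives the homogeneous parts of \cite[Theorems 4.5 and 4.6]{HT}. The inhomogeneous parts follow as well, because $\M^*_0u\le C\M u$ by \eqref{eq:size} and $\M$ is bounded on $L^p(X)$ for $p>1$.

\begin{theorem}
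Let $0<s<1$ and $1<p<\infty$. Then $\M^*_0$ is bounded on $M^s_{p,q}(X)$ for $Q/(Q+s)<q\le\infty$ and on $N^s_{p,q}(X)$ for $0<q\le\infty$.
\end{theorem}

\end{document}
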